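\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\supp}{\operatorname{supp}}

\title{Linear strands of multipartite uniform clutters:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nematbakhsh's description of the first linear strand of a squarefree monomial ideal with an admissible regular sequence. This class contains the edge ideals of all $d$-partite $d$-uniform clutters. The proof finds the linear syzygies by inspecting a single coefficient. It uses only the definition of a minimal free resolution and the identity $\partial^2=0$ for simplicial chains.
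\end{abstract}

\section{Introduction}

The maps in the minimal free resolution of a monomial ideal are rarely known explicitly. The first linear strand is more accessible, and A.~Nematbakhsh \cite[Theorem 3.7]{Nem} determined it for a large class of ideals. Let $I$ be the edge ideal of a clutter whose smallest edges have $d$ elements, and suppose that the clutter has $d$ disjoint vertex covers $V_1,\ldots,V_d$. The theorem says that the strand has one basis element for each complete $d$-partite subclutter with nonempty parts $B_j\subseteq V_j$, and that the differential deletes one vertex at a time.

The proof in \cite{Nem} applies K.~Yanagawa's theorem \cite{Yan}, which expresses linear strands through Ext modules of the Alexander dual, and then computes the relevant Ext module by linkage. In Theorem \ref{thm-main} we obtain the same result, in full generality, from the following observation. A nonzero multihomogeneous linear cycle has at least two terms, and this already forces it to contain every term that its multidegree allows.

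\subsection*{Linear strands inside known resolutions}

The complex in question is the complex of boxes of U.~Nagel and V.~Reiner \cite{NR}, who used it to resolve the edge ideals of Ferrers hypergraphs. The work closest in method to ours is that of J.~Herzog, D.~Kiani and S.~Saeedi Madani \cite{HKS} on determinantal facet ideals. They recognize a linear strand from its linear cycles and examine these one multidegree at a time. We follow this plan, and Lemma \ref{lem-strand} is a form of their Corollary 1.2.

To find the cycles, they lift them to the Eagon--Northcott complex, which is known to be exact. A.~Almousa and K.~VandeBogert \cite{AV} adapt this to initial ideals, and show that for diagonal term orders the strands are supported on complexes of boxes. VandeBogert \cite{VdB} uses iterated trimming complexes to pass from the linear strand of an ideal to that of a subideal, with applications to rainbow monomial ideals. These arguments start from the resolution of a larger ideal. In our setting that would be the product of the ideals $(V_j)$, which is resolved by a product of simplices (see for instance \cite{ZN}).

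Lemma \ref{lem-cycle} dispenses with the larger ideal and needs no acyclicity theorem, not even for the Koszul complex. Its cancellation step is the one that shows that a nonzero top cycle of a pseudomanifold involves every facet. A similar cancellation is used in \cite[Section 2]{VdB} to find the maps of sparse Eagon--Northcott complexes, and the remark that a single term cannot be a cycle occurs in the proof of \cite[Theorem 4.1]{HKS}.

\subsection*{Structure of the paper}

Section \ref{sec-pre} consists of definitions. Section \ref{sec-main} proves the two lemmas and deduces the theorem. The description of the strand by a relative simplicial complex follows as Corollary \ref{cor-rel}. None of the results cited above is used in the proofs.

\section{Preliminaries}
\label{sec-pre}

Throughout, $\kk$ is any field, $V$ is a finite set with a total order $\prec$, and $R=\kk[V]$. For $B\subseteq V$ and $v\in V$ we put
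\[
m_B=\prod_{w\in B}w, \qquad \alpha(v,B)=|\{w\in B~|~w\prec v\}|.
\]
Multidegrees are written as monomials, and \emph{degree} means total degree. We write $R(-B)$ for the free module with one generator of multidegree $m_B$, and $B\setminus v$ for $B\setminus\{v\}$.

\subsection{Minimal free resolutions and linear strands}

Let $I$ be a nonzero proper monomial ideal, let $d$ be the least degree of a monomial in $I$, and let $G_\bullet\to I$ be the minimal multigraded free resolution. By minimality, $G_i$ vanishes in degrees below $d+i$, and the free summands $L_i\subseteq G_i$ generated by $(G_i)_{d+i}$ form a subcomplex. This subcomplex $L_\bullet$ is the \emph{first linear strand} of $I$.

\subsection{Clutters}

A \emph{clutter} $C$ on $V$ is a family of nonempty subsets of $V$, its \emph{edges}, none of which contains another. Its \emph{edge ideal} $I(C)$ is generated by the $m_e$ with $e$ an edge. A \emph{vertex cover} is a set of vertices meeting every edge. The \emph{Alexander dual} $I(C)^A$ is generated by the $m_D$ with $D$ a vertex cover. It is the unit ideal if there are no edges.

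\subsection{The Yanagawa complex}

We need this complex only in order to state the theorem in its original form. Let $W\subseteq V$, and let $M=J/\mfa$ for squarefree monomial ideals $\mfa\subseteq J$ of $\kk[W]$. The free $R$-module $\mcL_k(M)$ has a basis element $f_D$, of multidegree $m_{W\setminus D}$, for each $D\subseteq W$ with $|W\setminus D|=k$ and $m_D\in J\setminus\mfa$. The differential is
\begin{equation}
\label{eq-yan}
f_D\mapsto \sum_{\substack{v\in W\setminus D\\ m_{D\cup\{v\}}\notin\mfa}}(-1)^{\alpha(v,D)}\,v\,f_{D\cup\{v\}}.
\end{equation}
The shifted complex $\mcL_\bullet(M)[d]$ has $\mcL_{i+d}(M)$ in homological degree $i$.

\subsection{Relative simplicial complexes}

Let $Y\subseteq X$ be simplicial complexes with vertices in $V$. The complex of free $R$-modules \emph{supported on} $(X,Y)$ is generated by the oriented faces $[v_0,\ldots,v_k]$ of $X$. Such a symbol has multidegree $v_0\cdots v_k$, changes sign when two entries are exchanged, and is zero if the face lies in $Y$. The differential is
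\[
\partial[v_0,\ldots,v_k]=\sum_{j=0}^k(-1)^j\,v_j\,[v_0,\ldots,\widehat{v_j},\ldots,v_k],
\]
and $\partial^2=0$ as for ordinary relative chains. We denote by $e_B$ the face $B$ listed in increasing order. The $e_B$ with $B\in X\setminus Y$ form a basis.

\section{Linear strands of ideals with an admissible sequence}
\label{sec-main}

The first lemma says that a linear strand is built by repeatedly taking linear syzygies.

\begin{lemma}[cf.\ Corollary 1.2 of \cite{HKS}]
\label{lem-strand}
Let $I$ be a monomial ideal whose generators have least degree $d$, and let
\[
\cdots\to \mcF_1\to \mcF_0\to \mcF_{-1}=I\to 0
\]
be a multigraded complex. Suppose that for every $i\geq 0$ the module $\mcF_i$ is free and generated in degree $d+i$, and that
\begin{itemize}
\item[$(*)$] $\partial$ maps $(\mcF_i)_{d+i}$ bijectively onto the cycles of degree $d+i$ in $\mcF_{i-1}$.
\end{itemize}
Then $(\mcF_i)_{i\geq0}$ is isomorphic to the first linear strand of $I$.
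\end{lemma}

\begin{proof}
Put $L_{-1}=G_{-1}=I$. Since $G_\bullet$ is exact and $(G_{i+1})_{d+i}=0$, the space $(L_i)_{d+i}=(G_i)_{d+i}$ maps bijectively onto the cycles of degree $d+i$ in $G_{i-1}$. Its image lies in $L_{i-1}$, so $L_\bullet$ also satisfies $(*)$.

We construct isomorphisms $\varphi_i:\mcF_i\to L_i$ commuting with $\partial$, starting from the identity of $I$. Once constructed, $\varphi_{i-1}$ identifies the cycles of $\mcF_{i-1}$ with those of $L_{i-1}$. By $(*)$, the map $\partial^{-1}\varphi_{i-1}\partial$ is then a multigraded isomorphism $(\mcF_i)_{d+i}\to(L_i)_{d+i}$. Its $R$-linear extension is $\varphi_i$.
\end{proof}

\begin{definition}[\cite{Nem}]
Let $I=I(C)$ be a squarefree monomial ideal whose generators have least degree $d$. An \emph{admissible regular sequence} for $I$ is a regular sequence of $d$ squarefree monomials $a_1,\ldots,a_d\in I^A$. Equivalently, the sets $V_j=\supp(a_j)$ are $d$ pairwise disjoint vertex covers of $C$.
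\end{definition}

For example, the parts of a $d$-partite $d$-uniform clutter give such a sequence.

Fix an admissible regular sequence. Put $W=V_1\cup\cdots\cup V_d$ and $\mfa=(a_1,\ldots,a_d)\subseteq\kk[W]$. We call the $V_j$ the \emph{parts}. A \emph{transversal} is a subset of $W$ with exactly one vertex in each part. Every edge of $C$ meets every part, so the edges with $d$ elements are transversals.

\begin{definition}
Let $B\subseteq W$ meet every part. We call $B$ a \emph{box} if every transversal contained in $B$ is an edge of $C$. A vertex $v\in B$ is \emph{removable} from $B$ if $B$ has another vertex in the same part. We write $B^\circ$ for the set of removable vertices.
\end{definition}

Let $X$ consist of the subsets of $W$ in which every transversal is an edge of $C$, and let $Y\subseteq X$ consist of the subsets of $W$ that miss a part. Both are simplicial complexes, and $X\setminus Y$ is the set of boxes. Let $\mcF_\bullet$ be the complex supported on $(X,Y)$, indexed so that $\mcF_i$ has as its basis the $e_B$ with $B$ a box of size $d+i$. Thus
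\begin{equation}
\label{eq-box}
\partial e_B=\sum_{v\in B^\circ}(-1)^{\alpha(v,B)}\,v\,e_{B\setminus v}\qquad (|B|>d).
\end{equation}
We augment $\mcF_\bullet$ by $\mcF_{-1}=I$, setting $\partial[v_1,\ldots,v_d]=v_1\cdots v_d$ when $v_j\in V_j$ for all $j$. The result is still a complex: if a box $B$ of size $d+1$ is listed part by part, its two removable vertices are adjacent, so $\partial^2e_B=\pm(m_B-m_B)=0$. Note that now $\partial e_B\neq0$ for every box $B$, because a box with more than $d$ vertices has a removable one.

The next lemma is the heart of the proof.

\begin{lemma}
\label{lem-cycle}
Let $i\geq0$, and let $z\in\mcF_i$ be a nonzero multihomogeneous cycle of degree $d+i+1$ in the augmented complex. Then $z=c\,\partial e_B$ for some box $B$ and some $c\in\kk$.
\end{lemma}

\begin{proof}
No basis element has zero boundary and $\mcF_{i-1}$ is torsion-free, so $z$ involves at least two basis elements, say $e_P$ and $e_Q$. Put $B=P\cup Q$. The multidegree of $z$ is divisible by $m_B$, and $|B|\geq d+i+1$, so it equals $m_B$. Hence
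\[
z=\sum_{v\in B^\circ}c_v\,v\,e_{B\setminus v},\qquad c_v\in\kk,
\]
where we put $c_v=0$ if $B\setminus v$ is not a box.

We claim that $c_w\neq0$ for every $w\in B^\circ$. Suppose that $c_w=0$, and let $w'\neq w$ be a vertex of $B$ in the part of $w$. As $z$ has at least two terms, there is a $v\neq w'$ with $c_v\neq0$. The box $B\setminus v$ contains both $w$ and $w'$, so $e_{B\setminus\{v,w\}}$ occurs in $\partial e_{B\setminus v}$. It cannot occur in $\partial e_{B\setminus u}$ for $u\notin\{v,w\}$. Its coefficient in $\partial z$ is therefore $\pm c_v\,vw\neq0$, a contradiction.

By the claim, $B\setminus v$ is a box for every $v\in B^\circ$. A transversal $T\subseteq B$ omits some $v\in B$, since $|B|>d$. This $v$ is removable, so $T$ lies in the box $B\setminus v$ and is an edge. Thus $B$ is a box.

Finally, choose $c\in\kk$ so that one term of $z$ cancels in $z-c\,\partial e_B$. This difference is a cycle of multidegree $m_B$. The claim holds for every nonzero cycle of this multidegree in $\mcF_i$, so the difference is zero.
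\end{proof}

Let $C_{|W}^c$ denote the clutter on $W$ whose edges are the transversals that are not edges of $C$, and let $n=|W|$.

\begin{theorem}[Theorem 3.7 of \cite{Nem}]
\label{thm-main}
Suppose that the squarefree monomial ideal $I=I(C)$ has an admissible regular sequence $a_1,\ldots,a_d$. Then its first linear strand is isomorphic, as a multigraded complex, to $\mcL_\bullet(I(C_{|W}^c)^A/\mfa)[d]$. That is, it has terms
\[
F_i=\bigoplus_{\substack{D\text{ a vertex cover of }C_{|W}^c\\ |D|=n-i-d,\ m_D\notin\mfa}}R(-(W\setminus D))
\]
and differential \eqref{eq-yan}.
\end{theorem}

\begin{proof}
The elements $\partial e_B$, for the boxes $B$ of size $d+i$, are nonzero and have distinct multidegrees. Hence they are linearly independent over $\kk$. They also span the cycles of degree $d+i$ in $\mcF_{i-1}$. For $i\geq1$ this is Lemma \ref{lem-cycle}, and for $i=0$ they are, up to sign, all the monomials of degree $d$ in $I$. By Lemma \ref{lem-strand}, $(\mcF_i)_{i\geq0}$ is the first linear strand of $I$.

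It remains to match the notation. Let $D\subseteq W$ and $B=W\setminus D$. Then $D$ is a vertex cover of $C_{|W}^c$ exactly when $B\in X$, and $m_D\notin\mfa$ exactly when $B\notin Y$. So the summands of $F_i$ correspond to the boxes of size $d+i$. Since $\alpha(v,D)+\alpha(v,B)=\alpha(v,W)$, the assignment
\[
f_D\mapsto(-1)^{\sum_{v\in B}\alpha(v,W)}\,e_B
\]
carries \eqref{eq-yan} to \eqref{eq-box}.
\end{proof}

\begin{remark}
The statement spells out three conventions.
\begin{enumerate}
\item Complements are taken in $W$, and the summand indexed by $D$ has multidegree $m_{W\setminus D}$, as the definition of $\mcL_\bullet$ requires.
\item The $a_j$ are squarefree, as in the introduction of \cite{Nem}. This excludes no ideal, since each monomial of a regular sequence in $I^A$ can be replaced by the product of its variables.
\item Our $C_{|W}^c$ is the clutter $C'$ of \cite[Lemma 3.6]{Nem}. We allow $C$ to have larger edges inside $W$, as happens for $I=(x_1y_1,x_1x_2y_2)$ with the sequence $x_1x_2,\ y_1y_2$.
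\end{enumerate}
\end{remark}

The first paragraph of the proof also gives Theorem 3.8 and Corollary 3.11 of \cite{Nem}.

\begin{corollary}
\label{cor-rel}
For $I$ as in Theorem \ref{thm-main}, the first linear strand is supported on the relative simplicial complex $(X,Y)$. Over every field, and for every monomial $m$ of degree $d+i$, the Betti number $\beta_{i,m}(I)$ is $1$ if $m=m_B$ for a box $B$, and $0$ otherwise. If $I$ has a linear resolution, then $\mcF_\bullet$ is its minimal free resolution. \qed
\end{corollary}

\begin{example}
Take three parts of size two, so that the transversals are the vertices of a cube. Let the edges of $C$ be all the transversals except two opposite ones. The boxes of sizes $3$ and $4$ are the vertices and the sides of the remaining hexagon. Every square of the cube contains a deleted vertex, so there are no larger boxes. The first linear strand of $I(C)$ is therefore $0\to R(-4)^6\to R(-3)^6\to0$.
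\end{example}

\end{document}
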